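\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof}\par\noindent}{\hfill{\bf QED}\par\medskip}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HA}{\mathcal{HA}}
\newcommand{\Sp}{\mathcal S}
\newcommand{\Hi}{\mathcal H}
\newcommand{\Di}{\Delta_{\rm irr}}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Single loops suffice: representations of the\\ holonomy algebra beyond $SU(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ashtekar and Isham described the representations of the $SU(2)$ holonomy algebra, and the loop transform, by functions of a single loop. For $SU(N)$ with $N\ge3$ a product of Wilson loops is in general not a finite sum of Wilson loops, and existing extensions of their theory use multi-loops or spin networks. We show that single loops nevertheless suffice. For any compact gauge group, a cyclic representation carried by irreducible connections is determined by its single-loop generating functional, and the single-loop transform has an explicit inverse.

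In the Ashtekar--Lewandowski Hilbert space of a compact connected group we find the closed span of the single loops exactly. It is the whole space if and only if the centre is finite cyclic or $U(1)$. We also determine how long the loops must be. On a lattice of coordination number $q+1$, with gauge group $SU(N)$ or $U(N)$ and $N$ large, a product of $k$ Wilson loops becomes a superposition of single loops at a sharp threshold, the length $4(k-1)\log N/\log q$.
\end{abstract}

\section{INTRODUCTION}

The results of this paper concern the kinematics of gauge theories with a compact structure group, in the continuum and on a lattice. We first explain the problem and then describe what is proved.

\subsection{Motivation}

The loop representation of Rovelli and Smolin \cite{RS} replaces functions of connections by functions of loops. Ashtekar and Isham \cite{AI} made this precise for $SU(2)$. They completed the span of the normalised Wilson loops $T_\alpha$ to an abelian $C^\star$-algebra with spectrum $\Delta$, and showed that each cyclic representation acts on a space $L^2(\Delta,\mu)$. The representation is determined by the generating functional $\Gamma$, and a state $\Psi$ by its loop transform $\tilde\Psi$, where
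\begin{equation}\label{LT}
\Gamma(\alpha)=\int_\Delta T_\alpha\,d\mu,\qquad
\tilde\Psi(\alpha)=\int_\Delta \overline{T_\alpha}\,\Psi\,d\mu .
\end{equation}
That one loop is enough in (\ref{LT}) rests on the Mandelstam identity $2T_\alpha T_\beta=T_{\alpha\beta}+T_{\alpha\beta^{-1}}$. As they pointed out, this is lost for $SU(N)$ with $N\ge3$.

Later work dealt with the difficulty by enlarging the set of labels. Ashtekar and Lewandowski \cite{AL} treated $SU(N)$ and $U(N)$ with generating functionals on multi-loops. Sengupta \cite{Sen} and L\'evy \cite{Levy} studied the density of the \emph{algebra} generated by Wilson loops. Baez \cite{Baez} used spin networks for a general compact group, and Thiemann \cite{Thi} inverted a transform defined on loop networks.

We ask whether the larger sets of labels are needed. The failure of a finite identity does not settle this, because the representation theory depends on the \emph{closed} span of the $T_\alpha$.

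\subsection{Outline of the paper}

We address three questions.
\begin{enumerate}
\item \emph{Do the functions (\ref{LT}) determine $\mu$ and $\Psi$?} They do, for every compact group, whenever $\mu$ is carried by irreducible connections (Theorem \ref{rep}). The hypothesis cannot be dropped for $SU(N)$, $N\ge3$. We also obtain the inverse transform, and a description of the loop Hilbert space that does not refer to connections.

\item \emph{For which groups do single loops span the kinematical Hilbert space?} For compact connected groups the only obstruction comes from the centre, and Theorem \ref{centre} identifies it exactly. For $SU(N)$ the single loops even form a core for the lattice Hamiltonian.

\item \emph{How long must the loops be?} Theorem \ref{cutoff} gives the answer at large $N$, including the constant. Below the length $4(k-1)\log N/\log q$, a product of $k$ loops, no two of which are mutually inverse, is asymptotically orthogonal to the whole span of the single loops. Above that length it lies in the span, up to an error that is a negative power of $N$.
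\end{enumerate}

The algebraic input to the first answer is classical. It is an identity of Razmyslov from the theory of polynomial identities \cite{Row}. The uniqueness statement is also closely related to Thoma's decomposition of traces on a group \cite{Tho}. To our knowledge the consequences for the loop representation have not been drawn, and the second and third answers are new.

The third takes most of the work. For loops of fixed length, single and multiple traces are known to become orthogonal at large $N$ \cite{MSS,Rad}; see \cite{Dav} for growing families of traces. Recently de Mello Koch, Rudra and Mahu \cite{KRM} found a different logarithmic scale, $2\log N/\log d$ in a model of $d$ matrices, at which single traces outnumber the algebraically independent invariants. Their result does not concern approximation in the Hilbert space.

Sections 2, 3 and 4 treat the three questions in turn. Section 5 lists some problems that remain.

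\section{REPRESENTATIONS FROM SINGLE LOOPS}

This section has four parts. We fix notation, exhibit an ideal of the holonomy algebra that consists of single loops, deduce the representation theory, and give examples.

\subsection{Preliminaries}

Let $G$ be a compact group and $V$ a unitary representation of dimension $N$. Let $\Lambda$ be the group of based loops modulo holonomy equivalence. The loops may be piecewise smooth, as in \cite{AI}, or piecewise analytic, as in \cite{AL}. On a lattice, $\Lambda$ is the fundamental group of the graph. A connection defines, through $V$, a homomorphism $\rho:\Lambda\to U(N)$, and we set
\[
T_\alpha(\rho)=\tr\rho(\alpha),\qquad \tr:=N^{-1}\Tr .
\]
We write $\Sp$ for the \emph{linear span} of the $T_\alpha$, and $\HA$ for the \emph{algebra} that they generate. Both are closed under complex conjugation, since $\overline{T_\alpha}=T_{\alpha^{-1}}$.

The completion of $\HA$ in the supremum norm is $C(\Delta)$, where $\Delta$ is the pointwise closure of the set of functions $\alpha\mapsto T_\alpha(\rho)$ defined by connections. Since ${\rm Hom}(\Lambda,U(N))$ is compact, each point of $\Delta$ is the normalised character of a unitary representation $\rho$ of $\Lambda$, unique up to equivalence. Nothing else about $\Delta$ will be used. The results of this section therefore hold for any group $\Lambda$ and any closed set of such characters.

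Let $\Di\subset\Delta$ be the set on which $\rho$ is irreducible. All measures are regular Borel measures. As in \cite{AI}, a representation with a cyclic unit vector acts by multiplication on $L^2(\Delta,\mu)$ for a probability measure $\mu$.

\subsection{An ideal of single loops}

Put $M=N^2$. For $x,z\in\Lambda^M$ define
\begin{equation}
C_{x,z}=\sum_{\sigma\in S_M}{\rm sgn}(\sigma)\,
T_{x_{\sigma(1)}z_1x_{\sigma(2)}z_2\cdots x_{\sigma(M)}z_M},
\end{equation}
and let $J\subset\Sp$ be the span of these functions. Identity (\ref{Raz}) below is Razmyslov's; we include the short proof.

\begin{theorem}\label{ideal}
The space $J$ is an ideal of $\HA$, and its common zero set is $\Delta\setminus\Di$. Hence $\Di$ is open, and the uniform closure of $\Sp$ contains every continuous function that vanishes outside $\Di$.
\end{theorem}

\begin{proof}
For fixed $N\times N$ matrices $Z_1,\dots,Z_M$, the expression
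\[
\Omega(X_1,\dots,X_M)=\sum_\sigma{\rm sgn}(\sigma)\tr\big(X_{\sigma(1)}Z_1\cdots X_{\sigma(M)}Z_M\big)
\]
is an alternating form of top degree on the space of matrices. Thus $\sum_i\Omega(X_1,\dots,AX_i,\dots,X_M)$ equals $\Omega(X_1,\dots,X_M)$ times the trace of the linear map $X\mapsto AX$. That trace is $N^2\tr A$, and so
\begin{equation}\label{Raz}
T_\alpha\,C_{x,z}=N^{-2}\sum_{i=1}^M C_{(x_1,\dots,\alpha x_i,\dots,x_M),\,z}.
\end{equation}
Hence $J$ is an ideal.

If $\rho$ is reducible, the matrices $\rho(x_i)$ lie in a proper subspace. They are then linearly dependent, and $C_{x,z}(\rho)=0$.

If $\rho$ is irreducible, $\rho(\Lambda)$ spans all matrices by Burnside's theorem. By multilinearity it is enough to find any matrices with $\Omega\ne0$. Let $X_i=E_{a_ib_i}$ run through the matrix units, and put $Z_i=E_{b_ia_{i+1}}$, with $a_{M+1}=a_1$. Only $\sigma=1$ contributes, and $\Omega=1/N$.

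Finally, the closure of $J$ is a closed ideal of $C(\Delta)$. It therefore consists of all the functions that vanish on its zero set.
\end{proof}

\subsection{The loop transform and its inverse}

To replace a product of loops by one loop, we join the factors along paths that are traversed once in each direction. Define
\begin{equation}\label{u}
u(w_2,\dots,w_k)=\alpha_1\,w_2\,\alpha_2\,w_3\,\alpha_3\cdots w_k\,\alpha_k\,(w_2w_3\cdots w_k)^{-1}.
\end{equation}

\begin{theorem}\label{rep}
Let $\mu$ be a probability measure with $\mu(\Di)=1$.
\begin{enumerate}
\item[(a)] No other probability measure on $\Delta$ has the same generating functional $\Gamma$.
\item[(b)] The space $\Sp$ is dense in $L^2(\Delta,\mu)$. Equivalently, the loop transform (\ref{LT}) is one-to-one.
\item[(c)] There is a countable subgroup $\Lambda_0\subset\Lambda$ on which $\mu$-almost every $\rho$ is irreducible. Let $m$ be a symmetric probability distribution whose support generates $\Lambda_0$ and contains the identity, and let $m_\nu$ be its $\nu$-th convolution power. Then, for $\Psi\in L^2(\Delta,\mu)$,
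\begin{equation}\label{inv}
\int\overline{T_{\alpha_1}\cdots T_{\alpha_k}}\,\Psi\,d\mu
=\lim_{\nu\to\infty}\sum_{w_2,\dots,w_k}m_\nu(w_2)\cdots m_\nu(w_k)\,
\tilde\Psi\big(u(w_2,\dots,w_k)\big).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{ideal}, a complex measure that annihilates $\Sp$ restricts to zero on $\Di$. If $\mu'$ has the same generating functional as $\mu$, the two therefore agree on $\Di$. This set has mass one, which proves (a). The same remark applied to the measure $\Psi\mu$ proves (b).

By regularity, $\mu$ is carried by countably many compact subsets of $\Di$. Each is covered by finitely many sets $\{C_{x,z}\ne0\}$. Let $\Lambda_0$ be generated by the loops that occur in these $x$ and $z$.

Suppose that $\rho$ is irreducible on $\Lambda_0$, and put $\Phi(X)=\sum_wm(w)\rho(w)X\rho(w)^{-1}$. This is a self-adjoint contraction in the Hilbert--Schmidt norm. It has no eigenvalue $-1$, because $m(1)>0$. A fixed matrix commutes with $\rho(\Lambda_0)$, by strict convexity of the norm, and so is a scalar. Hence $\Phi^\nu(X)\to(\tr X)1$. Writing $A_i=\rho(\alpha_i)$, we obtain
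\begin{equation}\label{nest}
\sum_w m_\nu(w_2)\cdots m_\nu(w_k)\,T_{u(w)}(\rho)
=\tr\Big(A_1\Phi^\nu\big(A_2\Phi^\nu(\cdots\Phi^\nu(A_k))\big)\Big)
\longrightarrow\prod_i\tr A_i .
\end{equation}
The left side is bounded by one, so (\ref{inv}) follows by dominated convergence.
\end{proof}

Since $\HA$ is dense in $C(\Delta)$, formula (\ref{inv}) recovers $\Psi$ from $\tilde\Psi$. It also meets a concern raised in \cite{AI}, that the space of loop states was known only as the image of the transform. Taking $\Psi=1$ gives
\[
\langle T_\alpha,T_\beta\rangle=\lim_{\nu\to\infty}\sum_wm_\nu(w)\,\Gamma(\alpha^{-1}w\beta w^{-1}).
\]
By (b), the transform is unitary onto the Hilbert space of functions on $\Lambda$ that has this reproducing kernel. On that space the holonomy operators act by
\[
(\widehat T_\beta\tilde\Psi)(\alpha)=\lim_{\nu\to\infty}\sum_wm_\nu(w)\,\tilde\Psi(\alpha w\beta^{-1}w^{-1}).
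\]
These expressions involve loops only, and $N$ does not appear in them.

\subsection{Illustrative examples}

Two independent Haar matrices in $SU(N)$ or $U(N)$ act irreducibly almost surely. Theorem \ref{rep} therefore applies to the Ashtekar--Lewandowski measure \cite{AL}. It also applies to the Yang--Mills measure at any finite coupling, on any finite lattice with at least two independent loops.

The hypothesis of irreducibility cannot be omitted for $SU(N)$, $N\ge3$. Use piecewise analytic loops, and let $x,y$ be independent generalised $U(1)$ connections, each with the Haar distribution. Let $\mu_1$ and $\mu_2$ be the distributions of
\[
{\rm diag}\big(x,y,(xy)^{-1},1,\dots,1\big)\quad\hbox{and}\quad
{\rm diag}\big(x,x,x^{-2},1,\dots,1\big).
\]
For both, $\Gamma(\alpha)=1$ if $\alpha$ vanishes as a one-chain, and $\Gamma(\alpha)=(N-3)/N$ otherwise. But for a simple loop the mean of $|NT_\alpha|^2$ is $(N-3)^2+3$ in the first case and $(N-3)^2+5$ in the second. Thus (a) fails. So does (b), for the measure $\frac12(\mu_1+\mu_2)$.

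Finally, the proof that $J$ is an ideal, and the computation of its zero set, did not use unitarity. Let $\Delta$ be any compact set of characters of representations in $GL(N,\mathbb R)$, or in $U(p,q)$. Then $\overline{T_\alpha}$ is $T_\alpha$ or $T_{\alpha^{-1}}$, and (a) and (b) hold with the same proof. For $GL(N,\C)$ they hold with the products $T_\alpha\overline{T_\beta}$ in place of single loops. To see this, use the span of $J\bar J$, which is an ideal in the algebra generated by the $T_\alpha$ and their conjugates. These remarks cover only representations by bounded operators.

\section{THE KINEMATICAL HILBERT SPACE}

We now specialise to the Haar measure and allow any compact connected Lie group $G$, with centre $Z$. We first find the span of the single loops, and then turn to the lattice Hamiltonian.

\subsection{The role of the centre}

Let $\gamma$ be a finite connected graph with $r\ge2$ independent loops. After fixing the gauge on a maximal tree, its gauge-invariant Hilbert space is $\Hi_\gamma=L^2(G^r)^G$, where $G$ acts by simultaneous conjugation. On an analytic manifold of dimension at least two, the Ashtekar--Lewandowski space $\Hi$ is the completion of the union of the $\Hi_\gamma$ over piecewise analytic graphs \cite{AL,Baez}.

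The group $Z^r$ acts on $\Hi_\gamma$ by multiplying the arguments. It splits $\Hi_\gamma$ into orthogonal sectors labelled by characters $(z_1,\dots,z_r)\in\widehat Z^r$. Call a sector \emph{cyclic} if the $z_i$ generate a cyclic subgroup of $\widehat Z$. For a spin network, this subgroup is the one generated by the central characters of the representations on its edges. It does not depend on the tree, and it is unchanged when $\gamma$ is enlarged. The notion therefore makes sense in $\Hi$.

\begin{theorem}\label{centre}
The following statements hold in each $\Hi_\gamma$ and in $\Hi$.
\begin{enumerate}
\item[(a)] The single Wilson loops in one irreducible representation $V$ span a dense subspace if and only if $V$ is faithful and every automorphism $\theta$ of $G$ with $V\circ\theta\simeq V$ is inner.
\item[(b)] The closed span of the single Wilson loops in all representations is the sum of the cyclic sectors. It is the whole space if and only if $Z$ is finite cyclic or $U(1)$.
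\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat $\Hi_\gamma$; the subspaces that obstruct density below remain orthogonal to the single loops on any larger graph. We use some standard facts. The group ${\rm Out}(G)$ acts faithfully on the weight lattice $X$. It preserves the dominant weights and the root lattice $Q$, and it permutes the irreducible representations accordingly. It is finite if $\dim Z\le1$. Also $X/Q\simeq\widehat Z$.

(a) Suppose that $V$ satisfies the two conditions. Almost every $r$-tuple generates a dense subgroup of $G$ \cite{Aue}. For such a tuple $\rho$, the representation $V\circ\rho$ of the free group is irreducible.

Let two such tuples have the same Wilson loops. Then $V\circ\rho$ and $V\circ\rho'$ are conjugate by a unitary matrix. By density this matrix normalises $V(G)\simeq G$, and so it defines an automorphism $\theta$ with $V\circ\theta\simeq V$. This automorphism is inner, and hence $\rho$ and $\rho'$ are conjugate in $G$.

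Thus the continuous map $G^r/G\to\Delta$ is one-to-one on a Borel set of full measure. By the Lusin--Souslin theorem it identifies $\Hi_\gamma$ with $L^2(\Delta,\mu)$, where $\mu$ is the image of Haar measure. Theorem \ref{rep}(b) now gives density.

Conversely, the Wilson loops in $V$ are invariant under multiplication by $(\ker V)^r$, and under every $\theta$ with $V\circ\theta\simeq V$. If $\ker V$ is non-trivial, or if one such $\theta$ is outer, then some irreducible character of the first argument is not invariant. The invariant functions then form a proper closed subspace.

(b) Let $V$ be irreducible with central character $\omega$. A loop with exponent sums $n_1,\dots,n_r$ gives a Wilson loop in the sector $(\omega^{n_1},\dots,\omega^{n_r})$, which is cyclic.

For the reverse inclusion, suppose first that $\widehat Z$ is generated by one character $\omega$. The weights that restrict to $\omega$ form a coset $\lambda_0+Q$, and this coset generates $X$. Hence no non-trivial element of the finite group ${\rm Out}(G)$ fixes the coset pointwise. Finitely many proper affine subspaces cannot contain all the regular dominant weights of the coset. We can therefore choose a regular dominant $\lambda\in\lambda_0+Q$ with trivial stabiliser.

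By regularity, every simple factor acts non-trivially in the representation $V_\lambda$, so its kernel is central. The kernel is then trivial, because $\omega$ is faithful on $Z$. By (a), the single loops in $V_\lambda$ span a dense subspace.

For general $G$, take a cyclic sector and let $\omega$ generate the corresponding subgroup of $\widehat Z$. The functions in the sector descend to $(G/\ker\omega)^r$. The centre of $G/\ker\omega$ is $Z/\ker\omega$, and its character group is generated by $\omega$. The case just treated shows that the sector lies in the closed span of the single loops.

Finally, if $\widehat Z$ is not cyclic, two of its elements generate a non-cyclic subgroup. Choose irreducible representations $V_1,V_2$ with these central characters. Then $\chi_{V_1}(g_1)\chi_{V_2}(g_2)$ is a non-zero vector in a non-cyclic sector.
\end{proof}

Thus fundamental single loops suffice for $SU(N)$ and $U(N)$. No choice of representations suffices for $SU(2)\times SU(2)$ or for ${\rm Spin}(4n)$. The answer depends on the global form of the group. It is positive for $S(U(2)\times U(3))$, whose centre is $U(1)$, and negative for its cover $SU(3)\times SU(2)\times U(1)$.

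\subsection{The lattice Hamiltonian}

Density in $L^2$ does not by itself justify using single loops as trial states for an unbounded operator. Theorem \ref{ideal} gives the stronger property that is needed.

\begin{corollary}
Let $G=SU(N)$. The span $\Sp$ of the fundamental single loops is a core for the Kogut--Susskind Hamiltonian on $\Hi_\gamma$, that is, for the Laplacian on the edge variables plus a bounded gauge-invariant potential.
\end{corollary}

\begin{proof}
We need density in the gauge-invariant part of the Sobolev space $H^2$. Finite sums of spin networks are dense there, and they belong to $\HA$ \cite{Levy}. For $N=2$ we have $\HA=\Sp$, so let $N\ge3$.

A reducible configuration preserves a subspace of some dimension $j$. The reducible set is therefore a finite union of smooth images of compact manifolds, whose dimensions fall short of the total by $2j(N-j)(r-1)\ge4$. A compact set of finite Hausdorff measure in codimension four has zero $H^2$-capacity, so smooth functions that vanish near it are dense in $H^2$ \cite[Chapters 5 and 9]{AH}. Averaging over gauge transformations, we may take these functions to be invariant.

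Let $f$ be such a function. By Theorem \ref{ideal} there is a finite sum $D=\sum|C_{x,z}|^2\in J$ that is positive on the support of $f$. Choose $p_i\in\HA$ converging to the smooth function $f/D$ in $H^2$. Then $Dp_i\in J\subset\Sp$, and $Dp_i\to f$ in $H^2$.
\end{proof}

\section{THE LENGTH OF THE LOOPS}\label{length}

The ideal $J$ is built from products of $2N^2$ loops, but far shorter loops are enough. We state the sharp result, set up a diagrammatic expansion, and then prove the lower and upper bounds.

\subsection{The threshold}

Fix a finite connected graph $\gamma$ in which every vertex has degree $q+1\ge3$. Loops and multiple edges are allowed; a periodic cubic lattice has $q=5$. The edge variables $U_e$ are independent and Haar distributed in $U(N)$ or $SU(N)$, with $U_{e^{-1}}=U_e^{-1}$. Norms and integrals refer to this measure.

Let $\Sp_L$ be the span of the fundamental Wilson loops with at most $L$ edges, including the constants. Fix non-contractible loops $\alpha_1,\dots,\alpha_k$, with $k\ge2$, and put
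\[
F=\prod_{i=1}^k\Tr U_{\alpha_i},\qquad L_*=4(k-1)\frac{\log N}{\log q}.
\]
The traces are now unnormalised, so that $\|F\|$ is of order one.

\begin{theorem}\label{cutoff}
For each $0<\epsilon<1$ there is a $c>0$ such that the following hold as $N\to\infty$.
\begin{enumerate}
\item[(a)] If $L\le(1-\epsilon)L_*$, then $\liminf\dist(F,\Sp_L)\ge1$. If, in addition, no $\alpha_i$ is freely homotopic to the reverse of an $\alpha_j$, the orthogonal projection of $F$ onto $\Sp_L$ has norm $O(N^{-c})$.
\item[(b)] If $L\ge(1+\epsilon)L_*$, then $\dist(F,\Sp_L)=O(N^{-c})$.
\end{enumerate}
\end{theorem}

The constant is easy to guess. Each loop (\ref{u}) has an overlap of order $N^{1-k}$ with $F$, and about $q^{L/2}$ of them have length $L$. The squared overlaps add up to order one at $L=L_*$. The difficulty is that $\Sp_L$ is spanned by a power of $N$ many vectors, whose small mutual overlaps cannot be neglected.

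Since $\Sp_L$ increases with $L$, we may take $L$ to be of order $\log N$. The statements then involve only integrals of monomials of degree less than $N$, and these are the same for $SU(N)$ and $U(N)$. Indeed, a monomial of net degree zero in each edge does not see the phases, and any other has integral zero by invariance under the centre. We work with $U(N)$. Constants may depend on $\gamma$, the $\alpha_i$ and $\epsilon$.

\subsection{Diagrams}

We use the Weingarten calculus \cite{CS}, in a permutation form of the surface expansion of Magee and Puder \cite{MP}.

A \emph{word} is a non-empty closed edge path, read cyclically. It is \emph{reduced} if no edge is followed by its reverse. Let $p$ be a list of $l$ words, of total length $n=|p|$, and let $\bar p$ be the list of their reverses. Write $x(i)$ for the oriented edge at position $i$, and $\tau$ for the permutation that sends each position to the next one in its word. The product of the traces is
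\begin{equation}\label{Pp}
P_p=\sum_{\iota}\prod_i\big(U_{x(i)}\big)_{\iota(\tau^{-1}i),\,\iota(i)},
\end{equation}
where $\iota$ runs over all maps from the positions to $\{1,\dots,N\}$.

A \emph{diagram} is a permutation $\pi$ of the positions with $x(\pi i)=x(i)^{-1}$ for all $i$. For $N\ge n$ the Weingarten formula reads
\[
\int\prod_i\big(U_{x(i)}\big)_{a_ib_i}=\sum_\pi w(\pi)\prod_i\delta_{b_i,a_{\pi i}},
\qquad w(\pi)=\prod_e{\rm Wg}\big(\pi^2|_{x^{-1}(e)}\big).
\]
The product is over one orientation of each edge. The function Wg is the inverse of $\sum_\sigma N^{c(\sigma)}\sigma$ in the group algebra of the symmetric group, where $c(\sigma)$ is the number of cycles. Put
\[
\phi=\tau^{-1}\pi,\qquad d(\pi)=n-c(\pi)-c(\phi).
\]
A diagram forces $\iota$ to be constant on the cycles of $\phi$, so that
\begin{equation}\label{Wein}
\int P_p=\sum_\pi N^{c(\phi)}w(\pi).
\end{equation}

\begin{lemma}\label{diag}
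In (a) and (b), suppose that the words are reduced.
\begin{enumerate}
\item[(a)] For a diagram, $\pi$ and $\phi$ have no fixed points. At most $n^{l+18d}$ permutations have this property and $d(\pi)=d$. A diagram with $d=0$ is an involution that matches each word, in reverse order, with a different word of the list.
\item[(b)] We have $N^{c(\phi)}w(\pi)=N^{-d}\sum_{j\ge0}b_j(\pi)N^{-j}$ for $N\ge2n^2$. The $b_j$ do not depend on $N$, they satisfy $|b_j|\le2n^{2(d+j)}$, and $b_0=1$ if $d=0$.
\item[(c)] If $\pi$ connects all $l$ words, then $d\ge l-2$. If every word is non-contractible, whether reduced or not, then $d\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No edge is its own reverse, so $\pi$ has no fixed point. A fixed point of $\phi$ would be an edge followed by its reverse.

Now $d$ is the sum of $\frac12({\rm length}-2)$ over the cycles of $\pi$ and $\phi$. So the cycles of length at least three have total length at most $6d$. If $\phi^2i=i$ and $\pi^2\tau i=\tau i$, then $\pi(\tau i)=\tau^{-1}\pi(i)$. This rule therefore fails for at most $6d$ positions $i$. The permutation is determined by one value on each word, together with the pairs $(i,\pi\tau i)$ at the failures. There are at most $n^l(n^2+1)^{6d}\le n^{l+18d}$ choices.

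If $d=0$, then $\pi$ is an involution and $\pi\tau=\tau^{-1}\pi$. If it mapped a word to itself it would act as a reflection, and then $\pi$ or $\phi$ would have a fixed point.

(b) Let $n_e$ be the number of positions carrying $e$, so that $\sum n_e=n/2$. For $\sigma\in\prod_eS_{n_e}$ put $|\sigma|=n/2-c(\sigma)$, and let $Y=\sum_{\sigma\ne1}N^{-|\sigma|}\sigma$. Then $N^{n/2}w(\pi)$ is the coefficient in $(1+Y)^{-1}$ of the restriction of $\pi^2$.

Since $|\sigma\sigma'|\le|\sigma|+|\sigma'|$, this coefficient is a power series in $1/N$ with no term of order less than $n/2-c(\pi)$. Its constant term is one if $\pi^2=1$. At $1/N=n^{-2}$ the coefficients of $Y$ add up to
\[
\prod_e\prod_{j<n_e}(1+jn^{-2})-1\le e^{1/8}-1<\tfrac12 .
\]
The geometric series then shows that the coefficient of $N^{-j}$ is at most $2n^{2j}$ in modulus. The claim follows, since $n/2-c(\pi)\le d$.

(c) For a connected diagram, Euler's formula gives $l+c(\pi)+c(\phi)\le n+2$. This is the first claim. Since $d$ is additive over components, it remains to exclude $l=1$ and $d=-1$.

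In that case the cycles of $\pi$ form a non-crossing partition, and each is traversed in the order of the word \cite[Lecture 23]{NS}. Some block is an interval, and it reads $ee^{-1}\cdots ee^{-1}$. Deleting it and repeating shows that the word is contractible.
\end{proof}

For reduced words, the term of a diagram in (\ref{Wein}) is thus bounded by $4(n^2/N)^{d(\pi)}$, which does not depend on the edges in the words. Summing over the permutations counted in (a), we get
\begin{equation}\label{tail}
\sum_{\pi:\,d(\pi)\ge d_0}4(n^2/N)^{d(\pi)}\le8n^l(n^{20}/N)^{d_0}
\qquad(N\ge2n^{20}).
\end{equation}

\subsection{Below the threshold}

We prove Theorem \ref{cutoff}(a) by constructing a function that is exactly orthogonal to $\Sp_L$ and has a large overlap with $F$.

For a list $p$ of reduced words, let $h_p$ be the part of the sum (\ref{Pp}) in which $\iota$ is one-to-one. This is an injective trace, of the kind used in \cite{Male}. Consider $\int P_u\overline{h_p}$, where $u$ is a reduced word. A diagram on $(u,\bar p)$ contributes only if each cycle of $\phi$ contains at most one position of $\bar p$. Call such a diagram \emph{admissible}. Its term is the one in (\ref{Wein}), multiplied by $\prod_{j<|p|}(1-j/N)$.

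An admissible $\pi$ maps the positions of $\bar p$ into those of $u$. Otherwise some $i$ and $\phi(i)\ne i$ would both lie in $\bar p$. In particular $\int h_p=0$. For given word lengths and a given permutation $\pi$, there are two further consequences.
\begin{enumerate}
\item[(i)] The word $u$ determines $p$.
\item[(ii)] Given $p$, there are at most $q^{(|u|-|p|)/2}$ choices of $u$.
\end{enumerate}
To see (ii), note that $|p|$ positions of $u$ lie in cycles of $\pi$ that meet $\bar p$, so their edges are known. At most $(|u|-|p|)/2$ cycles avoid $\bar p$. Read $u$ starting from a known edge. Each time a new cycle is met, there are at most $q$ choices for the edge, because $u$ is reduced.

Let $\mathcal U$ contain one representative of each reduced cyclic word of length at most $L$. From now on let $p$ be the list of reduced forms of the $\alpha_i$, so that $F=P_p$. For $u,v\in\mathcal U$ define
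\[
K(u,v)=\int P_u\overline{h_v},\qquad y(u)=\int P_u\overline{h_p}.
\]
Write $K=D+R$, where $D$ collects the diagrams with $d=0$. By Lemma \ref{diag}, $D$ is diagonal. Its entry at $u$ is $1+O(L^2/N)$ times the number of rotations that preserve $u$. So the entries lie between $1/2$ and $2L$ for large $N$.

Apply (\ref{tail}) together with (i) and with (ii), and sum over the lengths. For some constant $C$ we find
\begin{equation}\label{rows}
\sum_v|R(u,v)|\le\frac{L^C}{N},\qquad
\sum_uq^{-|u|/2}|R(u,v)|\le\frac{L^C}{N}\,q^{-|v|/2}.
\end{equation}
For large $N$, the operator $D^{-1}R$ therefore has norm at most $1/2$ with respect to each of the two norms
\[
\|b\|_\infty=\max_u|b_u|,\qquad\|b\|_*=\sum_uq^{-|u|/2}|b_u| .
\]

An admissible diagram for $y(u)$ joins every word of $\bar p$ to $u$. It connects $k+1$ words, so $d\ge k-1$. By (\ref{tail}) and (ii), both $\|y\|_\infty$ and $\|y\|_*$ are $O(L^CN^{1-k})$, after increasing $C$. The Neumann series gives a solution of $Kb=y$ that obeys the same two bounds. Hence
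\begin{equation}\label{b2}
\sum_u|b_u|^2\le q^{L/2}\,\|b\|_\infty\|b\|_*
=O\big(L^{2C}q^{L/2}N^{-2(k-1)}\big)=O\big(L^{2C}N^{-2(k-1)\epsilon}\big).
\end{equation}

Now set
\[
H=h_p-\sum_{v\in\mathcal U}\overline{b_v}\,h_v .
\]
The equation $Kb=y$ says that $H$ is orthogonal to each $P_u$. It is also orthogonal to the constants, so $H\perp\Sp_L$.

The Gram matrix $\int h_u\overline{h_v}$ is given by the same admissible diagrams as $K$, with fewer choices of indices. By (\ref{tail}) and (i), its absolute row sums are bounded by a power of $L$. It is Hermitian, so the same is true of its operator norm. With (\ref{b2}) this gives $\|H-h_p\|=O(N^{-c})$.

Let $z\ge1$ be the number of diagrams on $(p,\bar p)$ with $d=0$ that match each word of $p$ with one of $\bar p$. Lemma \ref{diag} gives
\[
\|h_p\|^2=z+O(1/N),\qquad\langle h_p,F\rangle=z+O(1/N),\qquad\|F\|=O(1).
\]
It follows that
\[
\dist(F,\Sp_L)\ge\frac{|\langle H,F\rangle|}{\|H\|}\longrightarrow\sqrt z .
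\]
If no two words of $p$ are mutually reverse, there are no other diagrams with $d=0$, and also $\|F\|^2=z+O(1/N)$. Then $\|F-h_p\|^2=O(1/N)$. The projection of $F$ onto $\Sp_L$ has norm at most $\|F-H\|=O(N^{-c})$. This proves (a).\hfill{\bf QED}

\subsection{Above the threshold}

We prove Theorem \ref{cutoff}(b) by averaging the loops (\ref{u}). A spectral gap alone would give the right order of $L$ but not the constant. To obtain the constant, we show that the squared error is nearly independent of $N$, and then evaluate it at a much smaller $N$. The use of coefficients that do not depend on $N$ is in the spirit of the polynomial method \cite{CGV}.

\medskip\noindent\emph{The trial function.}
Put $\kappa=\epsilon/(4+2\epsilon)$ and $\eta=\kappa/(4k)$. Choose three distinct oriented edges $e_1,e_2,e_3$ leaving a base vertex. We use the standard fact that, in a finite connected graph with all degrees at least three, a non-backtracking path leads from any oriented edge to any other. It allows us to conjugate each $\alpha_i$ to a non-backtracking based loop that begins with $e_3$ and ends with $e_3^{-1}$.

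Let $B$ be the set of non-backtracking loops of length $m$ that begin with $e_1$ and end with $e_2^{-1}$. Any non-backtracking path beginning with $e_1$ can be completed to such a loop by a bounded number of edges. We can therefore fix $m\ge3$ so large that
\begin{equation}\label{B}
|B|\ge q^{(1-\eta)m},\qquad(m+1)^{3/2}|B|^{-1/2}\le\tfrac14 .
\end{equation}
Let $W$ be the set of products of $\nu$ elements of $B$, and put $\ell=m\nu$. Then $|W|\ge q^{(1-\eta)\ell}$. For $w_2,\dots,w_k\in W$, the word $u(w)$ in (\ref{u}) is reduced and has length $2(k-1)\ell+O(1)$. Define
\[
f=\frac{N^{k-1}}{|W|^{k-1}}\sum_{w_2,\dots,w_k\in W}P_{u(w)} .
\]

\medskip\noindent\emph{The error is nearly independent of $N$.}
Call the segment $w_i$ of $u(w)$, together with its return segment $w_i^{-1}$, a \emph{tube}. A tube consists of $\ell$ pairs of mirror positions, each pair carrying an edge and its reverse.

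Each of $\|f\|^2$, $\langle f,F\rangle$ and $\|F\|^2$ is $N^t$ times an average of integrals (\ref{Wein}). The average is over the choices of $t$ tubes, where $t=2(k-1)$, $k-1$ and $0$ respectively. The total length $n$ is $O(\ell)$.

\begin{lemma}\label{tubes}
A permutation $\pi$ of the positions, with $d(\pi)=d$, is a diagram for at most $q^{(t+d)\ell/2}$ choices of the $t$ tubes.
\end{lemma}

\begin{proof}
Suppose that $\pi$ is a diagram for some choice. Call a tube \emph{pinched} if one of its mirror pairs is a 2-cycle of $\pi$, and let $s$ tubes be pinched. We claim that $s\le d$.

Delete one such pair from a pinched tube. This replaces a word $eXe^{-1}Y$ by the two words $X$ and $Y$, and what remains of $\pi$ is a diagram for the new list. The new $\phi$ is the old one with the two positions skipped. So $n$ drops by two, $c(\pi)$ drops by one, and $c(\phi)$ is unchanged. Hence $d$ drops by one.

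Do this once in each pinched tube. Up to conjugation, reversal and retracing, every resulting word has the form
\[
\alpha_iw_{i+1}\alpha_{i+1}\cdots w_j\alpha_j(w_{i+1}\cdots w_j)^{-1},\qquad i\le j .
\]
This path is non-empty and non-backtracking, and so it is non-contractible. Lemma \ref{diag}(c) gives $d-s\ge0$.

Now consider the equivalence relation on positions generated by $\pi$ and the mirror pairing. One edge in a class determines the others. A class that contains a position outside the tubes is already determined. Every other class is a union of mirror pairs. If it is a single pair, it is a 2-cycle of $\pi$, so there are at most $s\ell$ such classes.

There are $t\ell$ mirror pairs in all, and hence at most $(t+s)\ell/2$ undetermined classes. Read the tubes in order. Each begins with $e_1$, and each new class allows at most $q$ choices.
\end{proof}

By Lemma \ref{diag}, each integral in question is a series $\sum_{j\ge0}a_jN^{-j}$. The $a_j$ do not depend on $N$, and $|a_j|\le2(j+1)n^{2k+20j}$. Moreover $a_j=0$ unless there is a diagram with $d\le j$. For $j<t$, Lemmas \ref{diag}(a) and \ref{tubes} show that this happens for at most a fraction
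\[
\ell^{O(1)}q^{(t+j)\ell/2}|W|^{-t}\le\ell^{O(1)}q^{-(t-j)\ell/2}\,q^{\eta t\ell}
\]
of the choices of tubes. Suppose that
\begin{equation}\label{range}
2n^{20}\le N\le q^{\ell/(2+\epsilon)} .
\end{equation}
Then $Nq^{-\ell/2}\le q^{-\kappa\ell}$, while $\eta t\le\kappa/2$. After averaging and multiplying by $N^t$, the terms with $j<t$ therefore contribute at most $\ell^{O(1)}q^{-\kappa\ell/2}$. Those with $j>t$ contribute at most $\ell^{O(1)}/N$. The term with $j=t$ does not depend on $N$. Thus there is a number $A_\ell$, the same for all $N$ in the range (\ref{range}), such that
\begin{equation}\label{flat}
\|f-F\|^2=A_\ell+O\big(\ell^C(N^{-1}+q^{-\kappa\ell/2})\big).
\end{equation}

\medskip\noindent\emph{Evaluation at small $N$.}
Let $\Phi(X)=|B|^{-1}\sum_{w\in B}U_wXU_w^{-1}$. Let $\Phi_0$ be its restriction to traceless matrices, with the operator norm induced by the Hilbert--Schmidt norm. We need three known results.
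\begin{enumerate}
\item For a fixed element of the group algebra of a free group, evaluated on independent Haar unitaries in the adjoint representation on traceless matrices, the norm converges almost surely to the norm in the regular representation (Bordenave and Collins \cite{BC}).
\item For an element supported on words of length at most $m$, the latter norm is at most $(m+1)^{3/2}$ times the $\ell^2$ norm of the coefficients (Haagerup \cite{Haa}).
\item A function of independent Haar unitaries that is $a$-Lipschitz in the Hilbert--Schmidt metric exceeds its mean by $\delta$ with probability at most $\exp(-N\delta^2/12a^2)$ (Meckes and Meckes \cite{MM}).
\end{enumerate}
The holonomies of the free generators of $\pi_1(\gamma)$ defined by a maximal tree are independent Haar unitaries. The elements of $B$ have length at most $m$ in these generators. Since $\|\Phi_0\|\le1$, the first two results and (\ref{B}) show that its mean has upper limit at most $1/4$. It is also $2m$-Lipschitz. So, for large $N$, we have $\|\Phi_0\|\le1/2$ outside a set of measure $e^{-c'N}$.

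As in (\ref{nest}),
\[
f=N^k\tr\Big(U_{\alpha_1}\Phi^\nu\big(U_{\alpha_2}\Phi^\nu(\cdots\Phi^\nu(U_{\alpha_k}))\big)\Big).
\]
Replacing each $\Phi^\nu$ by the projection $X\mapsto(\tr X)1$ turns this into $F$. All the maps are contractions in the normalised Hilbert--Schmidt norm, so $|f-F|\le kN^k\|\Phi_0\|^\nu$. Hence
\begin{equation}\label{gap}
\|f-F\|^2\le k^2N^{2k}\big(4^{-\nu}+e^{-c'N}\big).
\end{equation}

Use (\ref{flat}) and (\ref{gap}) with the matrix size $N_0=\lceil2^{\nu/(2k)}\rceil$, which lies in the range (\ref{range}) for large $\nu$. The right side of (\ref{gap}) is then $O(2^{-\nu})$, and the error term in (\ref{flat}) is also exponentially small in $\nu$. So $A_\ell$ is exponentially small in $\ell$.

Finally, return to the given $N$, and take the least $\nu$ with $q^{\ell}\ge N^{2+\epsilon}$. Then (\ref{range}) holds for large $N$, and (\ref{flat}) gives $\|f-F\|=O(N^{-c})$. The loops in $f$ have length
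\[
2(k-1)\ell+O(1)=(1+\epsilon/2)L_*+O(1),
\]
so $f\in\Sp_L$ for large $N$. This proves (b).\hfill{\bf QED}

\section{CONCLUSION}

The special role of $SU(2)$ in \cite{AI} is that its single loops span an algebra. For other groups they still span a space that contains an ideal, and that ideal vanishes only on reducible connections. This is enough to recover the representation, and the states in it, from functions of one loop. In the kinematical Hilbert space of a connected group, the only information that single loops miss is non-cyclic centre flux.

Theorem \ref{cutoff} shows how this fits with the large-$N$ picture, in which single and multiple traces are independent states. That picture is correct for short loops. The products of two, three and more loops are then absorbed into the span of the single loops in turn, at lengths spaced by $4\log N/\log q$. This is far below the degree $N+1$ at which exact trace identities first appear.

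Several questions remain. We have not found the shape of the transition near $L_*$. We have located the threshold only for Haar measure on a fixed regular graph, and it would be useful to know how it depends on the Yang--Mills coupling. Finally, although Theorem \ref{ideal} extends to non-compact groups, our results do not treat unbounded holonomy operators or the reality conditions of self-dual gravity.

\end{document}
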